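# Large deviations in many-server queues with abandonment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a queue with $N$ servers whose customers leave when their wait exceeds a random patience time. Service and patience times are positive with arbitrary distributions. We prove a sample-path large deviation principle as $N\to\infty$, with an explicit entropic rate function. Such a principle was previously available only for exponential distributions. We then analyze the long-run number of abandonments. The reneging paradox of Atar, Budhiraja, Dupuis and Wu says that its decay rate does not depend on the patience distribution. We show that this remains true for atypically small counts, and for atypically large counts under exponential service, but that it fails in general.

## 1. Introduction and main results

A service system consists of $N$ identical *servers* and a stream of impatient *customers*. Customers enter service in order of arrival. Each of them waits at most for a random *patience time* and *abandons* the queue if no server has become available by then. This is the $G/GI/N+GI$ queue, the standard model of a call center. We establish a large deviation principle (LDP) for its evolution when the arrival rate grows in proportion to $N$.

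Two lines of research lead to this problem. The typical behavior is well understood for general distributions, through the fluid limits of [16, 10, 9, 17, 15]. Much less is known about rare events. Atar, Budhiraja, Dupuis and Wu [1] proved the LDP for the $M/M/1+M$ queue and stated its analogue for $M/M/N+M$. They single out the model with general distributions as hard, and in [2] they derive bounds for it by Rényi-divergence comparison with the Markovian model. For general service times, there is an LDP for infinitely many servers [3], where nobody waits, and there are moderate deviations for queues without abandonment [12]. To our knowledge, the LDP for the $G/GI/N+GI$ queue has remained open.

To define the model, fix a horizon $T>0$. At time $0$ nobody is waiting. Let $\xi^N$ be the empirical distribution of the times at which the servers finish their initial jobs, with idle servers counted at $0$. We assume that $\xi^N$ is deterministic and that its distribution function converges uniformly to that of a probability measure $\xi$ on $[0,\infty)$ without atoms in $(0,\infty)$.

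Customers arrive at random times $0<t_1<t_2<\cdots\le T$. We assume that
$$A^N(t)=N^{-1}\#\{i:t_i\le t\}$$
satisfies the LDP in the Skorokhod space, with a good rate function $I_A$ that is finite only on continuous paths. All LDPs have speed $N$. The assumption covers Poisson arrivals, deterministic arrivals, and renewal arrivals with positive interarrival times having an exponential moment [13].

Customer $i$ has a patience time $u_i$ with law $F$ on $(0,\infty]$ and a service time $s_i$ with law $G$ on $(0,\infty)$. These variables are independent of each other and of the arrivals. Nothing else is assumed about $F$ and $G$.

Let $Q^N$, $B^N$ and $R^N$ denote the queue length, the number of busy servers and the cumulative number of abandonments, each divided by $N$. We put $Y^N=(Q^N,B^N,R^N)$ and address two questions.

> *How unlikely is a given evolution of $Y^N$?*
>
> *Does the risk of an unusual number of abandonments depend on how patient the customers are?*

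### 1.1. Large deviations of sample paths

Our approach is based on an idea of Hirsch, Jahnel and Patterson [8], developed further in [7]. In their relay network, a user is served if its random mark exceeds a threshold, and this threshold rises with the number of served users. The negative feedback replaces Lipschitz estimates and allows Sanov's theorem to be transferred from the marks to the network.

In a queue, the mark is the deadline $t_i+u_i$. The threshold is the time $\tau_i$ at which customer $i$ would enter service, and the customer is served if and only if $t_i+u_i\ge\tau_i$. Explicitly,
$$\tau_i=\min\{r\ge t_i: b^N_{t_i-}(r)<1\},$$
where
$$b^N_t(r)=\xi^N((r,\infty))+N^{-1}\#\{j\text{ served}: t_j\le t,\ \tau_j+s_j>r\}.$$
We record all customers and the served customers in the measures
$$\nu^N=N^{-1}\sum_i\delta_{(t_i,u_i)},\qquad \alpha^N=N^{-1}\sum_{i\text{ served}}\delta_{(t_i,s_i)}.$$

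Now let $\nu$ and $\alpha$ be finite measures on $[0,T]\times(0,\infty]$ and $[0,T]\times(0,\infty)$. A bar denotes the time marginal, which we identify with its distribution function. Suppose that $\bar\nu$ and $\bar\alpha$ have no atoms. A *threshold* for $\alpha$ is a nondecreasing function $\tau:[0,T]\to[0,\infty)$ such that
$$\tau(t)=\inf\{r\ge t:b_t(r)<1\},\qquad b_t(r)=\xi((r,\infty))+\alpha\{(t',s):t'\le t,\ \tau(t')+s>r\}.\tag{1.1}$$
By Lemma 3.2 there is at most one. We call $(\nu,\alpha)$ *admissible* if $\alpha$ has a threshold $\tau$ and there is a measure $\sigma\le\nu$ with $\bar\sigma=\bar\alpha$ such that
$$t+u\ge\tau(t)\quad\sigma\text{-a.e.},\qquad t+u\le\tau(t)\quad(\nu-\sigma)\text{-a.e.}\tag{1.2}$$
Thus $\sigma$ describes the served customers. If $F$ has atoms, ties in (1.2) can have positive mass, and they may be split between service and abandonment.

For an admissible pair, put $A=\bar\nu$ and let $K(r)=\alpha\{\tau(t)\le r\}$ be the mass that has entered service by time $r$. The associated path $y(\nu,\alpha)=(Q,B,R)$ is given by
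$$Q(r)=\nu\{t\le r<\tau(t)\wedge(t+u)\},\qquad B(r)=\xi((r,\infty))+\alpha\{\tau(t)\le r<\tau(t)+s\},$$
and $R=A-K-Q$.

We write $h(\mu'|\mu)=\int(f\log f-f+1)\,d\mu$ if $\mu'=f\mu$, and $h(\mu'|\mu)=\infty$ if $\mu'\not\ll\mu$. The cost of a pair is
$$H(\nu,\alpha)=I_A(\bar\nu)+h(\nu\,|\,\bar\nu\otimes F)+h(\alpha\,|\,\bar\alpha\otimes G).$$
Finite measures carry the weak topology and paths the Skorokhod topology.

**Theorem 1.1.** *The family $X^N=(\nu^N,\alpha^N,Y^N)$ satisfies the LDP with the good rate function $I$ given by*
$$I(\nu,\alpha,y)=H(\nu,\alpha)\quad\text{if }(\nu,\alpha)\text{ is admissible and }y=y(\nu,\alpha),$$
*and $I=\infty$ otherwise. In particular, $Y^N$ satisfies the LDP with good rate function $y\mapsto\inf_{\nu,\alpha}I(\nu,\alpha,y)$.*

Heavy tails and atoms are allowed in both $F$ and $G$. By comparison, the fluid limits in [9, 17, 15] require at least a continuous patience distribution. The theorem does not cover patience times equal to zero, or dependence between patience and service times.

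The results of [7, 8] do not apply here, because there is no waiting in their networks. Waiting creates a second feedback, of the opposite sign: a lower threshold leads to earlier departures, which lower the threshold further. Since service times may be arbitrarily short, this loop can act without delay. We do not know whether the limiting dynamics is well posed for every input of finite entropy, and our proof avoids this question.

### 1.2. Large deviations of the long-run abandonment count

In this subsection, patience times are finite and $G$ has finite mean $m$. We assume for every $T$ that $I_A(A)=\int_0^T\ell(\dot A)\,dt$ on absolutely continuous paths and $I_A=\infty$ elsewhere. Here $\ell\ge0$ is convex, lower semicontinuous and superlinear, with $\ell=\infty$ on $(-\infty,0)$ and $\ell(\lambda)=0$. As in [1], we take $\lambda\ge1/m$.

If the servers are always busy, abandonments occur at the rate $\gamma_0=\lambda-1/m$. Changing the arrival rate and the service law so that this rate becomes $\gamma$ costs, per unit time,
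$$C(\gamma)=\inf_{G'}\Big\{\ell\Big(\gamma+\frac1{m'}\Big)+\frac{h(G'|G)}{m'}\Big\}.$$
The infimum is over laws $G'$ with finite mean $m'$. Parametrizing by the measure $G'/m'$ shows that $C$ is convex. Clearly $C(\gamma_0)=0$, and $C$ does not depend on $F$.

Let $E^N_T$ be the event $\{R^N(T)\le\gamma T\}$ if $\gamma<\gamma_0$, and $\{R^N(T)\ge\gamma T\}$ if $\gamma>\gamma_0$. Put
$$\chi^-(\gamma)=\liminf_{T\to\infty}\liminf_{N\to\infty}\frac{-\log\mathbb P(E^N_T)}{NT},$$
and define $\chi^+(\gamma)$ in the same way with upper limits.

**Theorem 1.2.** *Let $\gamma>0$, $\gamma\ne\gamma_0$, be an interior point of $\{C<\infty\}$.*

1. *We always have $\chi^+(\gamma)\le C(\gamma)$.*
2. *If $\gamma<\gamma_0$, or if $G$ is exponential, then $\chi^-(\gamma)=\chi^+(\gamma)=C(\gamma)$ for every patience law.*
3. *There are deterministic arrivals, a service law $G$, a level $\gamma>\gamma_0$ and two patience laws such that $\chi^+(\gamma)$ for the first is strictly smaller than $\chi^-(\gamma)$ for the second.*

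For Poisson arrivals and exponential service, $C$ is the function found in [1]. Part 2 therefore extends the reneging paradox to general arrivals and patience times and, for small counts, to general service times. Part 3 shows that it does not extend in full. When customers are very impatient, brief gaps in the departure stream can cause abandonments more cheaply than a lasting slowdown. We do not know whether this can happen with Poisson arrivals.

Section 2 reduces Theorem 1.1 to three propositions, which are proved in Section 3. Sections 4 and 5 do the same for Theorem 1.2.

## 2. Proof of Theorem 1.1

We represent the queue as a function of independent marks and identify its possible limits when the empirical measures of the marks converge. This gives the upper bound. For the lower bound, it suffices to find enough inputs with a unique limit. That strategy is standard; see [4] for a queueing example.

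The main point is to obtain uniqueness from negative feedback. Where the waiting time is positive, we hand out service times in order of entry. The threshold then depends only on the number of served customers, and the last-crossing argument of [8] applies. Where the waiting time is small, we attach service times to customers and modify a small mass of patience times. Any competing limit must then serve a larger set of customers, and monotonicity rules this out.

### 2.1. Two ways of assigning service times

Partition $[0,T]$ into finitely many intervals $[p,q)$, the last one closed. Declare each interval either *labelled* or *pooled*.

A served customer who arrived in a labelled interval uses its own mark $s_i$. The $j$th pooled interval has an additional independent list $s^j_1,s^j_2,\dots$ of iid variables with law $G$. The $k$th served customer among those arriving in this interval receives the service time $s^j_k$. Indexing service times by order of entry is classical; see for instance [14].

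The *input* is $Z^N=(\pi^N,(\kappa^{N,j})_j)$, where
$$\pi^N=N^{-1}\sum_i\delta_{(t_i,u_i,s_i)},\qquad\kappa^{N,j}=N^{-1}\sum_{k\ge1}\delta_{(k/N,s^j_k)}.$$
Convergence of $\kappa^{N,j}$ is tested on bounded continuous functions that vanish for large values of the first coordinate. For $z=(\pi,(\kappa^j)_j)$ we put
$$J(z)=I_A(\bar\pi)+h(\pi\,|\,\bar\pi\otimes F\otimes G)+\sum_jh(\kappa^j\,|\,\mathrm{Leb}\otimes G)$$
if every $\kappa^j$ has Lebesgue measure as its first marginal, and $J(z)=\infty$ otherwise.

**Proposition 2.1.** *The law of $X^N$ does not depend on the partition or on the types of its intervals. The input $Z^N$ satisfies the LDP with good rate function $J$.*

### 2.2. Limits of the dynamics

Let $J(z)<\infty$. An admissible pair $(\nu,\alpha)$ with threshold $\tau$ is an *output* of $z$ if $\nu$ is the $(t,u)$-marginal of $\pi$ and the following two conditions hold.

**(L)** On each labelled interval, $\alpha$ is the $(t,s)$-marginal of a measure $\pi'\le\pi$ such that $t+u\ge\tau(t)$ holds $\pi'$-a.e. and $t+u\le\tau(t)$ holds $(\pi-\pi')$-a.e.

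**(P)** On the $j$th pooled interval $[p,q)$,
$$\alpha([p,t]\times\cdot)=\kappa^j\big([0,\bar\alpha([p,t])]\times\cdot\big),\qquad t\in[p,q).$$

Every output satisfies $\alpha\ll\bar\alpha\otimes G$.

**Proposition 2.2.** *Take realizations, along a sequence $N\to\infty$, for which $Z^N\to z$ with $J(z)<\infty$. Then, along a subsequence, $X^N\to(\nu,\alpha,y(\nu,\alpha))$ for an output $(\nu,\alpha)$ of $z$.*

### 2.3. Inputs with a unique output

**Proposition 2.3.** *Let $(\nu,\alpha)$ be admissible with $H(\nu,\alpha)<\infty$. For every small $\beta>0$ there are a partition into labelled and pooled intervals, an input $z^\beta$ and an admissible pair $(\nu^\beta,\alpha)$ with the following properties.*

1. *We have $y(\nu^\beta,\alpha)=y(\nu,\alpha)$. As $\beta\downarrow0$, we have $\nu^\beta\to\nu$ and $J(z^\beta)\to H(\nu,\alpha)$.*
2. *The pair $(\nu^\beta,\alpha)$ is the only output of $z^\beta$.*

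### 2.4. Conclusion of the proof

*Proof of Theorem 1.1.* We begin with the following claim.

$(*)$ *If events $E^N$ satisfy $\limsup N^{-1}\log\mathbb P(E^N)\ge-c$, then there are realizations in $E^N$, along a subsequence, for which $X^N$ converges to a point with $I\le c$.*

Take $[0,T]$ as a single pooled interval and let $\delta>0$. By Proposition 2.1, the probability that $Z^N$ is at distance at least $\delta$ from the compact set $\{J\le c\}$ decays at a rate strictly larger than $c$. Hence there are realizations in $E^N$, along a subsequence, with $Z^N\to z$ and $J(z)\le c$. Proposition 2.2 provides a limit of $X^N$ given by an output $(\nu,\alpha)$ of $z$.

Taking marginals decreases entropy, so $h(\nu|\bar\nu\otimes F)\le h(\pi|\bar\pi\otimes F\otimes G)$. By (P), $h(\alpha|\bar\alpha\otimes G)$ equals the entropy of the part of the list that is used. Thus $H(\nu,\alpha)\le J(z)$, which proves $(*)$. Applying $(*)$ to the event that $X^N$ lies in a closed set gives the upper bound.

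For the lower bound, let $O$ be open and let $(\nu,\alpha,y)\in O$ have finite rate. For small $\beta$, the point $(\nu^\beta,\alpha,y)$ also lies in $O$. Use the partition of Proposition 2.3. There is a neighborhood $U$ of $z^\beta$ such that, for large $N$, $Z^N\in U$ implies $X^N\in O$. Otherwise Proposition 2.2 would produce a second output of $z^\beta$. Therefore
$$\liminf_{N\to\infty}N^{-1}\log\mathbb P(X^N\in O)\ge-J(z^\beta),$$
and we let $\beta\downarrow0$.

Finally, suppose that $I(x_n)\le c$ for all $n$. By the lower bound, there is an increasing sequence $N_n$ such that $X^{N_n}$ is within distance $1/n$ of $x_n$ with probability at least $e^{-N_n(c+1/n)}$. By $(*)$, a subsequence of $x_n$ converges to a point with $I\le c$. So the level sets of $I$ are compact. The statement on $Y^N$ follows by contraction. ∎

## 3. Proofs of supporting results for Theorem 1.1

### 3.1. The threshold equation

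Throughout this subsection, $\bar\alpha$ has no atoms and $\tau$ is a threshold for $\alpha$. Then $b_t(r)$ is continuous and nondecreasing in $t$, and right-continuous and nonincreasing in $r$. In particular,
$$b_t(\tau(t))\le1,\qquad b_t(r)\ge1\quad\text{for }t\le r<\tau(t).\tag{3.1}$$
We use the formula defining $B(r)$ for all $r\ge0$.

**Lemma 3.1.** *The function $\tau$ is right-continuous. Moreover, $B(r)\le1$, with equality if $t\le r<\tau(t)$ for some $t$.*

*Proof.* If $r>\tau(t)$, then $b_t(r)<1$. This inequality persists when $t$ is slightly increased, which gives right-continuity.

Let $t_*=\inf\{t:\tau(t)>r\}\wedge T$, so that $B(r)=b_{t_*}(r)$. For $t<t_*$ we have $b_t(r)\le1$ by (3.1). Continuity in $t$ gives $B(r)\le1$, the case $t_*=0$ being trivial. If $t\le r<\tau(t)$, then (3.1) gives $b_{t'}(r)\ge1$ for $t'=t$ and for all $t'\in(t_*,t]$. Hence $B(r)\ge1$. ∎

The next lemma is a continuum version of the monotonicity of the Kiefer–Wolfowitz recursion [11].

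**Lemma 3.2.** *Let $\tau$ and $\tau'$ be thresholds for $\alpha$ and $\alpha'$. If $\alpha\le\alpha'$ on $[0,t_0]$, then $\tau\le\tau'$ on $[0,t_0]$.*

*Proof.* A threshold remains one when the horizon is shortened. So we may assume $t_0=T$, and we only need to prove $\tau(T)\le\tau'(T)$. Put $b=b_T$ and
$$\tilde b(r)=\xi((r,\infty))+\alpha\{\tau'(t)+s>r\},$$
$$P(r)=\alpha\{\tau(t)>r\},\qquad\tilde P(r)=\alpha\{\tau'(t)>r\},\qquad a(r)=\alpha\{t>r\}.$$
By Lemma 3.1, $b-P=B\le1$, with equality where $P>a$. Hence $P=\max(a,b-1)$. The same lemma applied to $\alpha'\ge\alpha$ gives $\tilde b-\tilde P\le1$, so that $\tilde P\ge\max(a,\tilde b-1)$. It follows that
$$(P-\tilde P)^+\le\big((b-1)^+-(\tilde b-1)^+\big)^+=(b-\tilde b)^+-(b\wedge1-\tilde b\wedge1)^+.\tag{3.2}$$

Both thresholds are nondecreasing, so the sets $\{\tau>r\}$ and $\{\tau'>r\}$ are nested. Therefore
$$\int_0^\infty(P-\tilde P)^+\,dr=\int(\tau-\tau')^+\,d\alpha\ge\int_0^\infty(b-\tilde b)^+\,dr.$$
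These integrals are finite. Integrating (3.2) shows that $b\wedge1\le\tilde b$ almost everywhere, and then everywhere by right-continuity.

Let $b'$ be the function in (1.1) for $\alpha'$. Since $\tilde b\le b'_T$, the inequality $b'_T(r)<1$ implies $b_T(r)<1$. Thus $\tau(T)\le\tau'(T)$. ∎

**Lemma 3.3.** *If $\alpha\ll\bar\alpha\otimes G$, then the images of $\alpha$ under $\tau(t)$ and under $\tau(t)+s$ have no atoms.*

*Proof.* Let $S$ be the countable set of atoms of the first image, and let $\alpha^\circ$ be the restriction of $\alpha$ to $\{\tau(t)\in S\}$. Integrating first over $t$ shows that
$$(\bar\alpha\otimes G)\{\tau(t)\notin S,\ \tau(t)+s=r\}=0$$
for every $r$. So only $\alpha^\circ$ can contribute atoms to the second image.

If $r\in S$, then $\tau(t)=r$ for some $t<r$. By Lemma 3.1, $B(r-)=1\ge B(r)$. Since $\xi$ has no atom at $r$, this gives
$$\alpha^\circ\{\tau(t)=r\}\le\alpha^\circ\{\tau(t)+s=r\}.$$
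Summing over atoms, we obtain $\alpha^\circ\{\tau(t)\le r\}\le\alpha^\circ\{\tau(t)+s\le r\}$ for every $r$. In other words, $\alpha^\circ\{\tau(t)\le r<\tau(t)+s\}=0$. Integration over $r$ yields $\int s\,d\alpha^\circ=0$, and so $\alpha^\circ=0$. ∎

### 3.2. Sanov's theorem and proof of Proposition 2.1

We use the sequential form of Sanov's theorem [5]. If $V_1,V_2,\dots$ are iid with law $\mu$ on a Polish space, then $N^{-1}\sum_k\delta_{(k/N,V_k)}$ satisfies the LDP. The good rate function is $h(\cdot\,|\,\mathrm{Leb}\otimes\mu)$ on measures whose first marginal is Lebesgue measure, and is infinite elsewhere. The half-line version follows from the version on bounded intervals by the Dawson–Gärtner theorem [6, Theorem 4.6.1].

*Proof of Proposition 2.1.* Whether customer $i$ is served is determined by $(t_i,u_i)$ and the history of the earlier customers. Under either assignment rule, a served customer receives a variable with law $G$ that has not been used before. This variable is independent of the previously used service times, the arrival process and all patience times. This proves the first claim.

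Apply the sequential Sanov theorem to $(u_i,s_i)_{i\ge1}$ and to each list. These sequences and $A^N$ are independent, so their rate functions add. The measure $\pi^N$ is obtained by restricting the sequential measure of $(u_i,s_i)$ to $[0,A^N(T)]$ and mapping its first coordinate by the generalized inverse of $A^N$.

This operation is continuous at every point of finite rate. Indeed, the limit $A$ is then continuous, and the inverses converge outside a countable set, which is Lebesgue-null. The inverse of $A$ is injective, so the operation preserves the entropy of the restricted measure. The contraction principle [6, Theorem 4.2.1 and the remarks following it] now gives the rate function $J$. ∎

### 3.3. Proof of Proposition 2.2

*Convergence of the measures.* Let $\pi'^N\le\pi^N$ be the part of $\pi^N$ corresponding to served customers. By domination, $\pi'^N\to\pi'\le\pi$ along a subsequence. Its time marginal is $\bar\alpha^N$, and these distribution functions converge uniformly because the limit is continuous.

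It follows that $\alpha^N$ converges to a measure $\alpha$ with $\bar\alpha=\bar\pi'$. On labelled intervals, $\alpha$ is the $(t,s)$-marginal of $\pi'$. On pooled intervals it satisfies (P), which holds exactly for each $N$. In particular, $\alpha\ll\bar\alpha\otimes G$.

*Convergence of the thresholds.* Put $\tau^N(t)=\min\{r\ge t:b^N_t(r)<1\}$. This function is nondecreasing, and
$$\tau^N(t)\le\tau_i\le\tau^N(t')\qquad\text{for }t<t_i\le t'.$$
Choose $L$ such that $\xi^N((L,\infty))+\alpha^N\{s>L\}\le1/2$ for all large $N$. During $[T,\tau^N(T))$ all servers are busy, and at least half of them work on jobs of length at most $L$. Therefore
$$\tau^N(T)\le T+2L(1+A^N(T)).$$

By Helly's theorem, along a further subsequence, $\tau^N$ converges to a bounded nondecreasing function $\tilde\tau$ at all its continuity points. Append the entry time $\tau_i$ as an extra coordinate to the atoms of $\alpha^N$, $\pi'^N$ and $\pi^N-\pi'^N$. Since the limiting time marginals have no atoms, these measures converge to $\alpha$, $\pi'$ and $\pi-\pi'$ with the extra coordinate $\tilde\tau(t)$. In particular,
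$$t+u\ge\tilde\tau(t)\quad\pi'\text{-a.e.},\qquad t+u\le\tilde\tau(t)\quad(\pi-\pi')\text{-a.e.}\tag{3.3}$$

*Identification of the limit.* Define $b_t(r)$ as in (1.1), with $\tilde\tau$ in place of $\tau$, and put $\tau(t)=\inf\{r\ge t:b_t(r)<1\}$. We have $b_t^N(r)\to b_t(r)$ for all $r$ outside a countable set. So (3.1) holds for $\tilde\tau$ at each of its continuity points $t\in(0,T)$. At such points, $\tilde\tau(t)\le\tau(t)$, and $b_t=1$ on $[\tilde\tau(t),\tau(t))$.

We claim that $\tau=\tilde\tau$ holds $\alpha$-a.e. If $\tilde\tau(t)<\tau(t)$ at a continuity point and $s>0$, then there is a rational $r$ with
$$b_t(r)=1\qquad\text{and}\qquad\tilde\tau(t)+s>r.$$
For fixed $r$, the set $\{t:b_t(r)=1\}$ is an interval on which $b_t(r)$ does not increase. So the pairs $(t,s)$ with these two properties form an $\alpha$-null set. The claim follows by taking the union over $r$.

Consequently, replacing $\tilde\tau$ by $\tau$ does not change $b$, and $\tau$ is a threshold for $\alpha$. Since $\bar\pi'=\bar\alpha$ and $\tilde\tau\le\tau$ outside a countable set, (3.3) remains valid for $\tau$. This proves (L). It also proves (1.2), with $\sigma$ the $(t,u)$-marginal of $\pi'$.

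*Convergence of the paths.* The empirical measures of the entry, service completion and abandonment times converge weakly. The first two limits have no atoms by Lemma 3.3. The third has none because $\nu\ll\bar\nu\otimes F$. So their distribution functions converge uniformly, and $Y^N\to y(\nu,\alpha)$ uniformly. ∎

### 3.4. Construction of the input in Proposition 2.3

Let $\tau$ and $\sigma$ be as in (1.1) and (1.2), and let $w(t)=\tau(t)-t$ be the waiting time. Take $\beta$ so small that $F((3\beta,\infty])\ge1/2$.

Since $w$ is càdlàg, there is a finite partition into intervals $[p,q)$ on each of which $w$ oscillates by less than $\beta/2$. Declare an interval pooled if $w(p)\ge\beta$, and labelled otherwise. Thus $w>0$ on pooled intervals and $w<2\beta$ on labelled intervals. The point $T$ carries no mass and can be ignored.

On labelled intervals, take the part of $\sigma$ with $u\le3\beta$, keep its time marginal, and give it the patience law $F(\cdot\,|\,u>3\beta)$. Call the resulting measure $\sigma^\beta$, and put
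$$\nu^\beta=\sigma^\beta+(\nu-\sigma).$$
Only served customers have been modified, and their new patience exceeds $w$. So $(\nu^\beta,\alpha)$ is admissible, with the same threshold and the same path $y$.

Write $\alpha(dt,ds)=\bar\alpha(dt)g_t(ds)$. We define $z^\beta$ as follows.

- On labelled intervals, $\pi=\sigma^\beta(dt,du)\,g_t(ds)+(\nu-\sigma)\otimes G$.
- On pooled intervals, $\pi=\nu\otimes G$.
- For the $j$th pooled interval $[p,q)$, let $\kappa^j$ be the image of the restriction of $\alpha$ to $[p,q)$ under $(t,s)\mapsto(\bar\alpha([p,t]),s)$. Continue it by $\mathrm{Leb}\otimes G$ beyond $\bar\alpha([p,q))$.

Then $(\nu^\beta,\alpha)$ is an output of $z^\beta$.

On labelled intervals, $\sigma^\beta$ lives on $\{u>3\beta\}$ and $\nu-\sigma$ lives on $\{u<2\beta\}$. The chain rule for entropy therefore gives $J(z^\beta)=H(\nu^\beta,\alpha)$.

Let $f$ and $f^\beta$ be the densities of $\nu$ and $\nu^\beta$ with respect to $\bar\nu\otimes F$. Since $\int f(t,u)F(du)=1$, we have $f^\beta\le f+2$. Since $F$ has no mass at zero, $f^\beta\to f$ almost everywhere. By dominated convergence, $\nu^\beta\to\nu$ and $H(\nu^\beta,\alpha)\to H(\nu,\alpha)$. This proves part 1.

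### 3.5. Uniqueness of the output

Let $(\nu^\beta,\alpha')$ be any output of $z^\beta$, with threshold $\tau'$. Let $t_0$ be the largest time such that $\alpha=\alpha'$ on $[0,t_0]$. By Lemma 3.2, $\tau=\tau'$ on $[0,t_0]$.

Suppose that $t_0<T$, and let $[p,q)$ be the interval containing $t_0$. We obtain a contradiction by finding $t_1\in(t_0,q)$ such that $\alpha=\alpha'$ on $[t_0,t_1]$.

*Case 1: the interval is pooled.* Here $\tau(t_0)>t_0$, and we choose $t_1<\tau(t_0)$. For $t\in[t_0,t_1]$, put
$$M(t)=\bar\alpha([t_0,t]),\qquad M'(t)=\bar\alpha'([t_0,t]).$$
By (P), both outputs draw their service times from the same remaining list. Denote it by $\kappa$, with its first coordinate shifted to start at zero.

On $[t_0,t_1]$, the constraint $r\ge t$ in (1.1) may be replaced by $r\ge\tau(t_0)$. Hence $\tau=\psi\circ M$, where $\psi$ is a nondecreasing solution of
$$\psi(k)=\inf\big\{r\ge\tau(t_0):\ b_{t_0}(r)+\kappa\{(k',s):k'\le k,\ \psi(k')+s>r\}<1\big\}.\tag{3.4}$$
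Likewise $\tau'=\psi'\circ M'$, where $\psi'$ solves the same equation.

If the common range of $M$ and $M'$ is nondegenerate, map it affinely onto $[t_0,t_1]$. Then (3.4) becomes (1.1) for the measure that equals $\alpha$ before $t_0$ and the rescaled list afterwards. By Lemma 3.2, $\psi=\psi'$ on the common range. So we may use a single function $\psi$ for both outputs. It is strictly increasing, because an interval of constancy would produce an atom of entry times, contrary to Lemma 3.3.

We can now argue as in [8]. Suppose that $M(t_3)>M'(t_3)$, and let $t_2$ be the last time before $t_3$ at which $M=M'$. On $(t_2,t_3]$ we have $\tau>\tau'$. By (1.2),
$$\begin{aligned}M(t_3)-M(t_2)&\le\nu^\beta\{t_2<t\le t_3,\ t+u\ge\tau(t)\}\\&\le\nu^\beta\{t_2<t\le t_3,\ t+u>\tau'(t)\}\le M'(t_3)-M'(t_2),\end{aligned}$$
which is a contradiction. By symmetry $M=M'$, and (P) gives $\alpha=\alpha'$ on $[t_0,t_1]$.

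*Case 2: the interval is labelled.* By right-continuity, we can choose $t_1$ such that $\tau'(t)<t+3\beta$ on $[t_0,t_1]$. By (L), the second output then serves all of $\sigma^\beta(dt,du)\,g_t(ds)$ on this interval. Therefore
$$\alpha'=\alpha+\zeta\quad\text{on }[0,t_1],$$
where $\zeta\ge0$ is the $(t,s)$-marginal of the served part of $(\nu-\sigma)\otimes G$ on $[t_0,t_1]$. Lemma 3.2 gives $\tau'\ge\tau$ on $[0,t_1]$.

A customer contributing to $\zeta$ is served in the second output and abandons in the first. So $\tau'(t)\le t+u\le\tau(t)$. Consequently,
$$\tau'(t)=\tau(t)>t\qquad\zeta\text{-a.e.}$$
For such $t$, (3.1) and Lemma 3.3 give $b_t(\tau(t))=1$. Using $\tau'\ge\tau$, we obtain
$$1\ge b'_t(\tau'(t))\ge1+\zeta\{(t',s):t'\le t,\ \tau(t')+s>\tau(t)\}.\tag{3.5}$$

If $\zeta\neq0$, there are $\delta>0$ and an integer $k$ such that
$$E=\{(t,s):s>\delta,\ k\delta\le\tau(t)<(k+1)\delta\}$$
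has positive $\zeta$-measure. For $\zeta$-almost every $(t,s)\in E$, the part of $E$ with arrival times at most $t$ has positive measure. This part is contained in the set appearing in (3.5), a contradiction. Hence $\zeta=0$.

This completes the proof of Proposition 2.3. ∎

## 4. Proof of Theorem 1.2

Theorem 1.1 turns the problem into the minimization of $H$ under a constraint on $R(T)$. We first show that constant changes of the arrival rate and the service law achieve the cost $C(\gamma)$. Then we give two situations in which nothing is cheaper, and one in which something is. In this section and the next, all pairs $(\nu,\alpha)$ are admissible on $[0,T]$ and have finite cost.

### 4.1. Constant changes of measure

**Proposition 4.1.** *Let $G'$ have finite mean $m'$, let $a>1/m'$, and suppose that $\ell(a)+h(G'|G)<\infty$. Then there are pairs such that, as $T\to\infty$,*
$$\frac{R(T)}T\to a-\frac1{m'},\qquad\limsup\frac{H(\nu,\alpha)}T\le\ell(a)+\frac{h(G'|G)}{m'}.$$

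### 4.2. Lower bounds on the cost

**Proposition 4.2.** *If $\gamma<\gamma_0$, then*
$$\liminf_{T\to\infty}T^{-1}\inf\{H(\nu,\alpha):R(T)\le\gamma T\}\ge C(\gamma).$$

**Proposition 4.3.** *If $G$ is exponential and $\gamma>\gamma_0$ is an interior point of $\{C<\infty\}$, then*
$$\liminf_{T\to\infty}T^{-1}\inf\{H(\nu,\alpha):R(T)\ge\gamma T\}\ge C(\gamma).$$

### 4.3. An example and conclusion of the proof

Let $\varepsilon=1/100$. Start with idle servers, let $t_i=i/N$, and let $G$ be uniform on $\{1-\varepsilon,1+\varepsilon\}$. Then $\gamma_0=0$. We take $\gamma=\varepsilon/4$, which is an interior point of $\{C<\infty\}$.

**Proposition 4.4.** *In this example the following statements hold.*

1. *If all patience times equal $\varepsilon/4$, then $\chi^+(\gamma)\le\varepsilon\log2$.*
2. *If all patience times equal $16/\varepsilon$, then every pair with $R(T)\ge\gamma T$ has $H(\nu,\alpha)\ge T/128$.*

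*Proof of Theorem 1.2.* Choose $\gamma'>0$ close to $\gamma$, with $\gamma'<\gamma$ if $\gamma<\gamma_0$ and $\gamma'>\gamma$ otherwise. Apply Proposition 4.1 with a nearly optimal $G'$ for $C(\gamma')$ and with $a=\gamma'+1/m'$. For large $T$, the resulting pair satisfies the inequality defining $E^N_T$ strictly. The lower bound of Theorem 1.1 then gives $\chi^+(\gamma)\le C(\gamma')$. Since $C$ is continuous at $\gamma$, part 1 follows.

Part 2 follows from part 1, the upper bound of Theorem 1.1, and Propositions 4.2 and 4.3. Part 3 follows from Proposition 4.4 and the same upper bound, because $\varepsilon\log2<1/128$. ∎

## 5. Proofs of supporting results for Theorem 1.2

For a pair of finite cost, $A$, $K$, $Q$, $B$ and $R$ are continuous, by Lemma 3.3 and $\nu\ll\bar\nu\otimes F$. We identify nondecreasing functions with measures and put
$$\Phi=\{r\in[0,T]:B(r)=1\}.$$
Lemma 3.1 and (1.2) have two consequences. First, $Q$ vanishes outside $\Phi$. Second, almost every customer who abandons by time $T$ satisfies $[t,t+u]\subset\Phi$. In particular, $R$ is concentrated on $\Phi$.

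We also use the entropy inequality in the form
$$h(\alpha|\bar\alpha\otimes G)\ge\int g\,d\alpha\tag{5.1}$$
for bounded measurable $g$ such that $\int e^{g(t,s)}G(ds)=1$ for every $t$.

### 5.1. Proof of Proposition 4.1

Pool the whole interval. Take $\pi=a\,dt\otimes F\otimes G$, and take the list with law $G'$ on $[0,aT]$ and law $G$ afterwards. This input has finite cost. By Propositions 2.1 and 2.2, it has an output, which satisfies
$$\nu=a\,dt\otimes F,\qquad\alpha=\bar\alpha\otimes G'.$$

We claim that $K(T)/T\to1/m'$. For $c>0$, put $\Delta(r)=cr-K(r)$ for $r\ge0$ and $\Delta(r)=0$ for $r<0$. Since $B(r)=\xi((r,\infty))+K(r)-\int K(r-s)G'(ds)$, we have
$$\Delta(r)-\int\Delta(r-s)G'(ds)=c\int(s\wedge r)G'(ds)+\xi((r,\infty))-B(r).\tag{5.2}$$

First let $c<1/m'$, and let $r$ maximize $\Delta$ on $[0,T]$. If $r>0$, then $B(r)=1$. Otherwise $K$ would grow at rate $a>c$ just before $r$, contradicting maximality. The left side of (5.2) is nonnegative, whereas the right side is at most $cm'-1+\xi((r,\infty))$. This is negative for large $r$. So $r$ is bounded independently of $T$, and $K(T)\ge cT-O(1)$.

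Next let $c>1/m'$, and let $r$ minimize $\Delta$. Now the left side of (5.2) is nonpositive, and the right side is positive for large $r$. Hence $K(T)\le cT+O(1)$. This proves the claim.

Patience times are finite, so $Q(T)\le a\int_0^TF((x,\infty))\,dx=o(T)$. The proposition now follows from
$$R(T)=aT-K(T)-Q(T)$$
and
$$H(\nu,\alpha)\le T\ell(a)+(K(T)+Q(T))\,h(G'|G).\qquad∎$$

### 5.2. Proof of Proposition 4.2

Take a sequence $T\to\infty$ and pairs with $R(T)\le\gamma T$ and $H/T\to c<\infty$. By Jensen's inequality, $\ell(A(T)/T)\le H/T$. So we may assume that $A(T)/T\to a$ and $K(T)/T\to d$.

For fixed $L$,
$$Q(T)\le A(T)-A(T-L)+\nu\{u>L\}.$$
The increment of $A$ is $o(T)$ by Jensen's inequality and the superlinearity of $\ell$. For $\theta>0$, the entropy inequality gives
$$\theta\,\nu\{u>L\}\le H+(e^\theta-1)A(T)F((L,\infty)).$$
Letting $T$, $L$ and $\theta$ tend to infinity in this order shows that $Q(T)=o(T)$. Hence $a-d\le\gamma$.

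Since $B\le1$ on $[0,T+L]$, we have $\int_{\tau(t)\le T}(s\wedge L)\,d\alpha\le T+L$. For $\theta\ge0$, apply (5.1) to
$$g(t,s)=\mathbf 1\{\tau(t)\le T\}\Big(-\theta(s\wedge L)-\log\int e^{-\theta(s'\wedge L)}G(ds')\Big).$$
Letting first $T$ and then $L$ tend to infinity, we obtain
$$c\ge\ell(a)+\sup_{\theta\ge0}\Big\{-\theta-d\log\int e^{-\theta s}G(ds)\Big\}.$$

If $d\ge1/m$, the supremum equals $d\inf\{h(G'|G):m'=1/d\}$. This is the usual duality between the rate functions of Cramér and Sanov. If $d<1/m$, we bound the supremum from below by zero, which corresponds to $G'=G$. In both cases, with $d'=\max(d,1/m)$,
$$c\ge C(a-d')\ge C(\gamma).$$
The last step uses $a-d'\le\gamma<\gamma_0$ and the convexity of $C$. ∎

### 5.3. Proof of Proposition 4.3

Put $\mu=1/m$ and fix $\theta\ge0$. The function
$$g(t,s)=-\theta\,\mathbf 1\{\tau(t)+s\in\Phi\}+\mu(1-e^{-\theta})\,\big|\Phi\cap[\tau(t),\tau(t)+s)\big|$$
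is the logarithmic density of the service law whose hazard rate is $\mu e^{-\theta}$ at times in $\Phi$ and $\mu$ elsewhere. So it may be used in (5.1).

Between the first and the last point of $\Phi$, the net change of $B$ is zero, and so is its net change over each interval of the complement of $\Phi$. Hence the total mass of departures during $\Phi$ equals $K(\Phi)$. Since $\int_0^T\xi((r,\infty))\,dr=o(T)$, inequality (5.1) yields
$$h(\alpha|\bar\alpha\otimes G)\ge-\theta K(\Phi)+\mu(1-e^{-\theta})|\Phi|-o(T).$$

Writing a star for the convex conjugate, we also have $I_A(A)\ge\theta A(\Phi)-\ell^*(\theta)|\Phi|$. Since $R$ is concentrated on $\Phi$ and $Q$ vanishes outside $\Phi$,
$$A(\Phi)-K(\Phi)=R(T)+Q(T)\ge\gamma T.$$

For exponential $G$, the least value of $h(G'|G)/m'$ with $1/m'=d$ is $d\log(d/\mu)-d+\mu$. Therefore
$$C^*(\theta)=\ell^*(\theta)+\mu(e^{-\theta}-1).$$
Moreover $C^*(\theta)\ge\theta\gamma_0\ge0$. Adding the two cost bounds and using $|\Phi|\le T$ gives
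$$H(\nu,\alpha)\ge T\big(\theta\gamma-C^*(\theta)\big)-o(T).$$
At an interior point $\gamma>\gamma_0$ of $\{C<\infty\}$, the supremum of $\theta\gamma-C^*(\theta)$ over $\theta\ge0$ equals $C(\gamma)$. ∎

### 5.4. Proof of Proposition 4.4

*Part 1.* Attach the service times to the customers. Consider the event that, for every even integer $r\in[2,T]$, all customers arriving in $(r-1-\varepsilon,r-1+\varepsilon]$ have service time $1+\varepsilon$. Its probability is at least $2^{-(2\varepsilon N+1)T/2}$.

On this event, every served customer who arrives in $(r-1-\varepsilon,r-\varepsilon/4]$ is in service at time $r$. At least $(1+3\varepsilon/4)N-1$ customers arrive in this interval, so at least $3\varepsilon N/4-1$ of them abandon by time $r$. The intervals for different $r$ are disjoint. Hence
$$R^N(T)\ge\lfloor T/2\rfloor\,(3\varepsilon/4-1/N),$$
which exceeds $\gamma T$ for large $T$ and $N$. This proves $\chi^+(\gamma)\le\varepsilon\log2$.

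*Part 2.* Finite cost forces $A(t)=t$ and $u=16/\varepsilon$. All abandonments occur within connected components $[p,q]$ of $\Phi$ of length at least $16/\varepsilon$. There are at most $\varepsilon T/16$ such components.

On each of them, $Q(p)=0$, and therefore
$$R([p,q])\le(q-p)-K([p,q]).$$
All servers work throughout $[p,q]$, and the work in progress at time $p$ is at most $2$. So
$$q-p\le2+\int_{\tau(t)\in[p,q]}s\,d\alpha.$$
Let $E$ be the set of arrival times $t$ for which $\tau(t)$ lies in one of these components. Combining the last two inequalities and summing over the components, we find
$$\int_{t\in E}(s-1)\,d\alpha\ge R(T)-\frac{\varepsilon T}8\ge\frac{\varepsilon T}8.$$

Finally, apply (5.1) to $g(t,s)=\mathbf 1_E(t)\big(\theta(s-1)/\varepsilon-\log\cosh\theta\big)$ with $\theta=1/8$. Since $\bar\alpha(E)\le T$ and $\log\cosh\theta\le\theta^2/2$, this gives
$$H(\nu,\alpha)\ge\frac T{64}-\frac T{128}=\frac T{128}.\qquad∎$$
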